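\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amscd}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{notn}{Notation}
\numberwithin{equation}{section}

\title[Finite groups acting on the quantum torus]
{Finite groups of automorphisms of the quantum torus and deformations of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
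Jordan and Sasom presented the invariants of the quantum torus under inversion as a factor, by a central element, of a deformation of a polynomial ring in three variables. We prove that the invariants of every finite group of automorphisms have such a presentation, over any commutative domain and for any parameter $q$ with $q^2\neq1$. When $q^2=1$ the result holds for orientation-preserving groups and can fail for others. The central element is given by a closed formula. The proof rests on a classification, over any commutative ring, of the filtered deformations of the degree one twisted coordinate ring of a nodal cubic: they form an affine space of dimension nine. It follows that the quotient of the two-dimensional torus by any finite group of Poisson automorphisms is a surface in three-space whose embedding can be quantized.
\end{abstract}

\maketitle

\section{Introduction}

\begin{notn}
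We write $\F$ for a field, $K$ for a commutative ring with identity and $K^\times$ for its group of units. Given $q\in K^\times$, we put
\[h=1-q,\qquad q_n=1+q+\dots+q^{n-1}.\]
Algebras and their automorphisms are over $K$, or over $\F$ where that is the base ring.
\end{notn}

The quantum torus $W_q$ is the $K$-algebra generated by $X^{\pm1}$ and $Y^{\pm1}$ with $XY=qYX$. It has an involution $\theta$ that inverts $X$ and $Y$. Working over a field of characteristic other than $2$, with $q$ not a root of unity, Jordan and Sasom \cite{JS} showed that $W_q^\theta\simeq T/gT$, where $T$ has three generators and a PBW basis and $g$ is central. They interpreted $T\to T/gT$ as a deformation of the embedding of a surface in $\F^3$. They also proved a parallel result for an involution of the localized enveloping algebra $V$ of the two-dimensional non-abelian Lie algebra.

We show that this description applies to all finite groups. Let $K$ be a domain and let $G$ be a finite group of automorphisms of $W_q$. Then $G$ acts on the lattice of exponents through a subgroup $\ov G$ of $GL_2(\Z)$. We call $G$ \emph{special} if $\ov G\subseteq SL_2(\Z)$, which is automatic when $q^2\ne1$. Put $\ell=|\ov G|$ and $m=|G|/\ell$. Our main result, Theorem~\ref{main}, is that if $G$ is special then $W_q^G\simeq T/gT$, where $T$ is generated by $x,y,z$ with relations
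\begin{align*}
yx-q^mxy&=(1-q^m)F_3(z),\\
xz-q^mzx&=(1-q^m)F_2(y),\\
zy-q^myz&=(1-q^m)F_1(x)
\end{align*}
for certain polynomials $F_i$. The algebra $T$ has a PBW basis and $g$ is an explicit central element. The characteristic may divide $|G|$, the parameter may be a root of unity, and no roots need be adjoined to $K$. The corresponding surface is $xyz=1$ if $\ell=1$. Otherwise it is $xyz=U_1(x)+U_2(y)+U_3(z)$, with degrees as follows.
\[
\begin{array}{c|cccc}
\ell&2&3&4&6\\ \hline
(\deg U_1,\deg U_2,\deg U_3)&(2,2,2)&(3,3,2)&(4,3,2)&(5,3,2)
\end{array}
\]
For non-special groups, three generators need not suffice (Remark~\ref{sharp}).

In characteristic zero, let $B=\F[X^{\pm1},Y^{\pm1}]$ with $\{X,Y\}=XY$, and let $W_Q$ be the quantum torus over $\F[Q^{\pm1}]$. Every finite group $G$ of Poisson automorphisms of $B$ lifts to $W_Q$, and we obtain Figure~\ref{fig}. Its top and bottom rows come from the middle row by setting $Q=1$ and $Q=q$. The bracket on $\F[x,y,z]$ is a multiple of the Jacobian bracket of $f$. The case $G=\langle\theta\rangle$ is in \cite{JS}.

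\begin{figure}[ht]
\[
\begin{CD}
\F[x,y,z] @>>> \F[x,y,z]/(f) @>\simeq>> B^G @>>> B\\
@AAA @AAA @AAA @AAA\\
T @>>> T/gT @>\simeq>> W_Q^G @>>> W_Q\\
@VVV @VVV @VVV @VVV\\
T_q @>>> T_q/gT_q @>\simeq>> W_q^G @>>> W_q
\end{CD}
\]
\caption{Quantizing the quotient surface and its embedding}\label{fig}
\end{figure}

The case $\ell=2$ is essentially known for all $q$, through the skein algebra of the torus \cite{BP,FG}, so the new cases are $\ell=3,4,6$. For the commutative invariants see \cite{Lor}. Baudry \cite{Bau} found finite sets of Lie algebra generators for the quantum invariants. Fryer \cite{Fry} gave three algebra generators for $\ell=3$ and determined the fixed division rings. Over $\C$, the fixed rings are special members of the families of spherical subalgebras studied by Etingof, Oblomkov and Rains \cite{EOR}. With the help of a computer, they found filtrations whose graded algebras are twisted coordinate rings of a nodal cubic, and we take the idea of using such a filtration from them.

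Relations of the shape above come from Etingof and Ginzburg \cite{EG}. They proved the existence of central elements over $\C$ and quantized the complements of smooth elliptic curves in del Pezzo surfaces. Chekhov, Mazzocco and Rubtsov \cite[\S1]{CMR} remarked that they knew no corresponding result for the surfaces of \cite{EOR}. Rains \cite{Rai} studied filtered deformations of twisted coordinate rings of smooth elliptic curves. Our Theorem~\ref{classify} classifies the filtered deformations in the nodal case of degree one, for every $q$ and over every $K$. In particular it applies to the spherical subalgebras of \cite{EOR} of types $E_6$, $E_7$ and $E_8$ (Remark~\ref{gdaha}).

Section~\ref{groups} reduces to standard cyclic actions. The algebras $T$ and their central elements are constructed in Section~\ref{quant}, and the classification is proved in Section~\ref{filt}. The short Section~\ref{env} deduces from \cite{JS} the result for finite groups acting on $V$ whose order is invertible in $\F$. We do not treat the modular case for $V$. Section~\ref{torus} contains the results on the quantum torus.

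\section{Finite groups of automorphisms and invariants}\label{groups}

A \emph{monomial of exponent} $(i,j)$ in $W_q$ is a unit multiple of $Y^jX^i$. Monomials $a,b$ of exponents $u,v$ satisfy $ab=q^{\det(u,v)}ba$. If $K$ is a domain then the monomials are precisely the units. An automorphism $\sigma$ then induces $\ov\sigma\in GL_2(\Z)$, and $q^{\det\ov\sigma}=q$. So all groups of automorphisms are special when $q^2\neq1$.

\begin{defn}\label{standard}
Let $K$ be arbitrary and let $\lambda,\mu\in K^\times$. A \emph{standard} automorphism $\sigma$ of $W_q$ is the identity, with $\ell=1$, or one of
\begin{align*}
\sigma(X)&=\lambda X^{-1},&\sigma(Y)&=\mu Y^{-1}&&(\ell=2),\\
\sigma(X)&=Y,&\sigma(Y)&=\lambda X^{-1}Y^{d-4}&&(\ell=3,4,6),
\end{align*}
where $d=3,4,5$ for $\ell=3,4,6$ respectively.
\end{defn}

In each case $\sigma$ has order $\ell$. For $\ell=3,4,6$ this follows from $\sigma^3(X)=X$, $\sigma^2(X)=\lambda X^{-1}$ and $\sigma^3(X)=\lambda^2q^{-1}X^{-1}$ respectively.

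Write $\vartheta(a)=\sum_{k=0}^{\ell-1}\sigma^k(a)$ and $\vartheta_{ij}=\vartheta(Y^jX^i)$. The rotation group $\langle\ov\sigma\rangle$ acts freely on $\Z^2\setminus\{0\}$. Hence $W_q^\sigma$ has a basis consisting of $1$ and one orbit sum $\vartheta_{ij}$ for each non-zero orbit. In particular, the formation of $W_q^\sigma$ commutes with change of base ring. Products are given by
\begin{equation}\label{product}
\vartheta(a)\vartheta(b)=\sum_{k=0}^{\ell-1}\vartheta\bigl(a\sigma^k(b)\bigr).
\end{equation}

\begin{lemma}\label{reduce}
Let $K$ be a domain and let $G$ be a finite special group of automorphisms of $W_q$. Put $\ell=|\ov G|$ and $m=|G|/\ell$. Then $W_q^G\simeq W_{q^m}^\sigma$ for a standard automorphism $\sigma$ of order $\ell$.
\end{lemma}

\begin{proof}
The kernel $H$ of $G\to\ov G$ is a subgroup of $\Hom(\Z^2,K^\times)$ of order $m$. The values of its elements lie in a finite cyclic group, so its annihilator $L$ has index $m$ in $\Z^2$. The ring $W_q^H$ is spanned by the monomials with exponents in $L$. Each positively oriented basis of $L$ therefore gives an isomorphism $W_q^H\simeq W_{q^m}$.

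A finite subgroup of $SL_2(\Z)$ has order $\ell\in\{1,2,3,4,6\}$ and is generated by a positive rotation through $2\pi/\ell$, for an invariant inner product. Let $\sigma$ be the corresponding generator of $G/H$, acting on $W_q^H$. If $\ell\le2$ then $\sigma$ is standard. Otherwise $L$ is free of rank one over the principal ideal domain $\Z[\ov\sigma]$, say on $v$, and $v,\ov\sigma v$ is a positively oriented basis. Take a monomial of exponent $v$ as the new $X$ and its image as the new $Y$. As $\ov\sigma^2=(d-4)\ov\sigma-1$, the automorphism $\sigma$ is standard.
\end{proof}

\section{Quantizations of affine three-space}\label{quant}

Let $F_1\in K[x]$, $F_2\in K[y]$ and $F_3\in K[z]$ have degrees at most $4$, $2$ and $1$. Give $x,y,z$ the \emph{weights} $1,2,3$, and consider the following elements of the free algebra, indexed by weight:
\begin{equation}\label{rels}
\rho_3=yx-qxy-hF_3,\quad \rho_4=xz-qzx-hF_2,\quad \rho_5=zy-qyz-hF_1.
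\end{equation}
Let $T=K\langle x,y,z\rangle/(\rho_3,\rho_4,\rho_5)$. We order words first by weight and then lexicographically, with $x\succ z\succ y$.

\begin{prop}\label{pbw}
(i) The words $y^iz^jx^k$ form a basis of $T$. An element of the free algebra of weight at most $n$ that vanishes in $T$ is a linear combination of products $u\rho_iv$, with $u,v$ words, each of weight at most $n$.

(ii) For the filtration of $T$ in which $x,y,z$ have degrees $6,10,15$, the graded algebra is defined by $yx=qxy$, $xz=qzx$, $zy=qyz$. Hence $T$ is a domain, or is Noetherian, whenever $K$ is.
\end{prop}

\begin{proof}
The leading words of $\rho_3,\rho_4,\rho_5$ are $xy,xz,zy$, with unit coefficients. The only ambiguity is $xzy$. In the free algebra,
\[[z,\rho_3]+[y,\rho_4]+[x,\rho_5]=0.\]
This expresses $x\rho_5-\rho_4y$ in terms of multiples of relations whose leading words are smaller than $xzy$. The Diamond Lemma \cite{Ber} gives (i), because reduction does not increase weight. Part (ii) follows from (i) and the inequalities $15<6+10$, $2\cdot10<6+15$ and $4\cdot 6<10+15$.
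\end{proof}

\begin{defn}\label{family}
Let $\eps\in K$ and $c=(p_0,\dots,p_5,u_1,u_2,r)\in K^9$. Let $D$ be the $q$-derivative, $D(w^n)=q_nw^{n-1}$. Set
\begin{gather*}
U_1=\sum_{n=0}^5p_nx^n,\qquad U_2=\eps y^3+u_2y^2+u_1y,\qquad U_3=z^2+rz,\\
F_1=DU_1+q^3h^2q_2u_2p_5x^2,\qquad F_2=DU_2,\qquad F_3=DU_3.
\end{gather*}
Let $\partial$ be the linear map on $K[x]$ with $\partial(x^n)=\sum_{i+j=n-1}x^iyx^j$, so that $[x,\partial F]=[F,y]$. Define
\begin{equation}\label{casimir}
g=yxz+hxF_1-U_1-U_2-U_3+qh^2\bigl(\eps\,\partial F_1+p_3J_3+p_4J_4+p_5J_5\bigr),
\end{equation}
where
\begin{align*}
J_3&=q_2u_2x,\qquad\qquad J_4=q_2^2u_2x^2-h^2q_2\eps rx,\\
J_5&=h^4q_2^2q_3\eps^2F_1+q_2q_3u_2x^3-h^2(q_2^2+q_3)\eps rx^2+h^2q_2^2(qu_2^2-q_2\eps u_1)x.
\end{align*}
\end{defn}

\begin{prop}\label{central}
The element $g$ is central in $T$.
\end{prop}

\begin{proof}
We may assume that $q$, $\eps$ and the entries of $c$ are indeterminates over $\Z$. By Proposition~\ref{pbw}(i), we may then work over their field of rational functions. There $x$ and $y$ generate $T$, so it suffices to commute $g$ with these two elements. Put
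\[\tilde p_3=p_3+q^3h^2q_2u_2p_5/q_3,\qquad \tilde p_n=p_n\ \ (n\ne3),\qquad \tilde U_1=\sum\tilde p_nx^n,\]
so that $F_1=D\tilde U_1$. Let $g_1=yxz+hxF_1-\tilde U_1-U_2-U_3$.

\emph{Step 1.} Let $(a,b,e)$ be a cyclic permutation of $(y,x,z)$. Write $U_a$ for whichever of $\tilde U_1,U_2,U_3$ involves $a$, and put $F_a=DU_a$. Thus $ab-qba=hF_e$.

Both $abe+hbF_b$ and $bea+heF_e$ equal $qbae+h(bF_b+eF_e)$. Hence the element $\Omega=abe+hbF_b$ is independent of the permutation, and $[a,\Omega]=h(aeF_e-bF_ba)$. Since $hbF_b=U_b(b)-U_b(qb)$, and likewise for $e$,
\begin{equation}\label{cyc}
[a,g_1]=\bigl(U_e(e)a-aU_e(qe)\bigr)-\bigl(aU_b(b)-U_b(qb)a\bigr).
\end{equation}
We evaluate this using
\[e^na-q^nae^n=h\sum_{i=0}^{n-1}q^ie^{n-1-i}F_be^i,\qquad ab^n-q^nb^na=h\sum_{i=0}^{n-1}q^ib^iF_eb^{n-1-i}.\]
For commuting variables $L,R$ and $1\le n\le5$, expansion gives
\[E_n:=q_2\sum_{i=0}^{n-1}q^iL^iR^{n-1-i}-q_n(R^{n-1}+qL^{n-1})=-q(L-qR)C_n,\]
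where $C_1=C_2=0$ and
\[C_3=L-R,\qquad C_4=q_2(L^2-R^2),\qquad C_5=q_3(L^3-R^3)+qLR(L-R).\]
The terms involving $r$ cancel in \eqref{cyc} for $a=x$ and for $a=y$. For $a=x$, let $L$ and $R$ be right and left multiplication by $y$, respectively. Then $(L-qR)z=hF_1$ and
\[[x,g_1]=h\eps E_3z=-qh^2\eps[F_1,y].\]
For $a=y$, and from now on, let $L$ and $R$ be left and right multiplication by $x$. Then $(L-qR)z=hF_2$ and
\[[y,g_1]=-h\sum\tilde p_nE_nz=qh^2\sum\tilde p_nC_nF_2.\]
Therefore $g_2=g_1+qh^2\eps\,\partial F_1$ commutes with $x$, and
\begin{equation}\label{theta}
[y,g_2]=qh^2\sum_{n=3}^5\tilde p_n\Theta_n,\qquad\text{where }\ \Theta_n=C_nF_2+\eps q_n[y,\partial x^{n-1}].
\end{equation}

\emph{Step 2.} Eliminating $z$ from \eqref{rels} gives
\begin{align*}
\kappa&:=(1+q^2)xyx-q(x^2y+yx^2)=h^2(q_2F_2+rx),\\
\kappa'&:=(1+q^2)yxy-q(y^2x+xy^2)=h^2(q_2F_1+ry).
\end{align*}
As $[y,x^ny+yx^n]=-[x^n,y^2]$ and $q_4=q_2(1+q^2)$, we find that
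\[\Theta_3=q_2u_2[x,y]=[J_3,y],\qquad \Theta_4=q_2^2u_2[x^2,y]+q_2\eps[y,\kappa]=[J_4,y].\]

To deal with $\Theta_5$, put
\[\Phi(w)=q_2^2(xwy-ywx)+q_3(wxy-yxw+wyx-xyw).\]
Then $q_3C_5(y^2)+q_5[y,\partial x^4]=-\Phi(\kappa)$ holds in the free algebra. Indeed, if $x^iyx^jyx^k$ is encoded by the commutative monomial $\alpha^i\beta^j\gamma^k$, both sides become
\[qq_2^2(\alpha^3-\gamma^3)+qq_3\alpha\gamma(\alpha-\gamma)-q_5\beta(\alpha-\gamma)(\alpha+\beta+\gamma).\]
Thus $\Theta_5=-\eps\Phi(\kappa)+q_2u_2C_5y$. Directly from the definition,
\begin{gather*}
\Phi(1)=q_2^2[x,y],\qquad \Phi(x)=(q_2^2+q_3)[x^2,y],\qquad \Phi(y)=q[x,y^2],\\
\Phi(y^2)=-[\kappa',y]=-h^2q_2[F_1,y].
\end{gather*}
Substituting $\kappa=h^2(q_2F_2+rx)$, we obtain
\begin{multline*}
-\eps\Phi(\kappa)=-qh^2q_2^2\eps u_2[x,y^2]\\
+\bigl[h^4q_2^2q_3\eps^2F_1-h^2(q_2^2+q_3)\eps rx^2-h^2q_2^3\eps u_1x,\;y\bigr].
\end{multline*}
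The two expressions for $\kappa$ also give
\[q_3x[x,y]x-q[x^3,y]=[x,\kappa]=h^2q_2\bigl(q_3\eps[x,y^2]+q_2u_2[x,y]\bigr).\]
Since $C_5y=q_3[x^3,y]+qx[x,y]x$, it follows that
\[C_5y=qh^2q_2\eps[x,y^2]+\bigl[q_3x^3+q_3^{-1}(q^2x^3+qh^2q_2^2u_2x),\;y\bigr].\]
The terms in $[x,y^2]$ cancel in $\Theta_5$. Using $q_3-q_2=q^2$, we get
\[\Theta_5=[\tilde J_5,y],\qquad \tilde J_5=J_5+q^2q_2u_2q_3^{-1}(x^3-qh^2J_3).\]

\emph{Step 3.} By \eqref{theta}, the element $g_2+qh^2(\tilde p_3J_3+p_4J_4+p_5\tilde J_5)$ commutes with $x$ and $y$. It equals $g$, because $qh^2p_5(\tilde J_5-J_5)=(\tilde p_3-p_3)(x^3-qh^2J_3)$.
\end{proof}

\begin{rmk}
Over $\C$, the relations \eqref{rels} are the cyclic derivatives of the potential $yxz-qxyz-h\sum_i\int F_i$. The existence of a non-scalar central element in that setting is due to Etingof and Ginzburg \cite[Theorem 3.3.2]{EG}. We need the formula \eqref{casimir} because it has no denominators.
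\end{rmk}

\section{Filtrations}\label{filt}

Let $P$ be the quantum plane, generated by $X,Y$ with $XY=qYX$ and graded by total degree. Let $N\subset P$ be spanned by $1$, the elements $X^n+Y^n$ with $n\geq1$, and the elements $Y^jX^i$ with $i,j\ge1$. A homogeneous element of $N$ is divisible in $P$ by $X$ if and only if it is divisible by $Y$. In $N$ we put
\[x=X+Y,\qquad y=YX,\qquad z=YX^2.\]
Then $N=K[x]\oplus yP$ is a graded subalgebra of $P$. The images of the elements $x^k$ and $Xx^k$ form a basis of $P/yP$. Hence $N$ has as a basis the \emph{standard words} $y^iz^jx^k$ with $j\le1$.

A \emph{filtered deformation} of $N$ is an algebra $A$ with an exhaustive filtration $(A_n)$, zero for $n<0$, together with an isomorphism of graded algebras $\gr A\simeq N$. A \emph{lifting} is a triple $a=(a_1,a_2,a_3)\in A_1\times A_2\times A_3$ whose classes are $x,y,z$.

In this section we take $\eps=q^{-1}$ in Definition~\ref{family}. We write $\rho_3^c,\rho_4^c,\rho_5^c$ for the relations, $T^c$ for the algebra, and $\rho_6^c$ for $g$ regarded as an element of the free algebra. Give $p_n$ weight $6-n$, give $u_n$ weight $6-2n$, and give $r$ weight $3$. Then $\rho_i^c$ is homogeneous of weight $i$ in the generators and parameters together. For any fixed $c$, its part of weight $i$ in the generators is $\rho_i^0$, where
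\begin{align*}
\rho_3^0&=yx-qxy-hq_2z,&\rho_4^0&=xz-qzx-hq_3\eps y^2,\\
\rho_5^0&=zy-qyz,&\rho_6^0&=yxz-z^2-\eps y^3.
\end{align*}
These four elements vanish in $N$. They also satisfy the following identities in the free algebra:
\begin{align}
[y,\rho_6^0]&=y\rho_3^0z-(yx-z)\rho_5^0+q\rho_5^0z,\label{syzy}\\
[z,\rho_6^0]&=-y\rho_4^0z+\rho_5^0(xz-\eps y^2)-y\rho_5^0y-qy^2\rho_5^0.\label{syzz}
\end{align}

\begin{lemma}\label{exist}
For every $c\in K^9$, the algebra $T^c/gT^c$, filtered by weight, is a filtered deformation of $N$. The standard words form a basis of it.
\end{lemma}

\begin{proof}
The leading word of $\rho_6^c$ is $z^2$, so the standard words span $T^c/gT^c$. For $c=0$ it follows that the natural map $T^0/\rho_6^0T^0\to N$ is an isomorphism. For general $c$, Proposition~\ref{pbw}(i) gives $\gr T^c=T^0$, and the class of $g$ is $\rho_6^0$. This class is not a zero-divisor, since its leading form for the filtration in Proposition~\ref{pbw}(ii) is $yxz$. So $\gr(gT^c)=\rho_6^0T^0$, and the result follows.
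\end{proof}

The converse needs two lemmas. The first will show that the relation of weight six controls the other three.

\begin{lemma}\label{rigid}
Let $j\ge1$ and let $\delta_i\in N_{i-j}$ for $i=3,4,5$. Suppose that
\begin{align*}
y\delta_3z&=(yx-z)\delta_5-q\delta_5z,\\
y\delta_4z&=\delta_5(xz-\eps y^2)-y\delta_5y-qy^2\delta_5.
\end{align*}
Then $\delta_3=\delta_4=\delta_5=0$.
\end{lemma}

\begin{proof}
As $y$ and $z$ are not zero-divisors, it is enough to show that $\delta_5=0$. Suppose not, and let $s$ and $t$ be the least exponents of $X$ and of $Y$ occurring in $\delta_5$. Note that $yx-z=qY^2X$ and $xz-\eps y^2=qYX^3$. Note also that $\delta\mapsto y\delta z$ raises the exponents of $X$ and $Y$ by $3$ and $2$.

On the right of the first equation, the least exponents of $X$ and $Y$ are $s+1$ and $t+1$. Each comes from just one of the two summands, so cannot cancel. The least exponents in $\delta_3$ are therefore $s-2$ and $t-1$. In particular $s\geq2$.

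The second equation shows in the same way that the least exponent of $Y$ in $\delta_4$ is $t-1$, and that all exponents of $X$ in $\delta_4$ are at least $s-1\ge1$. Thus $X$ divides $\delta_4$. As $\delta_4\in N$, so does $Y$, whence $t\ge2$. Now $Y$ divides $\delta_3\in N$, hence so does $X$, and $s\ge3$. This is impossible, because $s+t\le 5-j\le4$.
\end{proof}

For $1\le j\le6$, a \emph{correction of level $j$} consists of an element $c'\in K^9$, supported on the parameters of weight $j$, and a triple $(x',y',z')\in N_{1-j}\times N_{2-j}\times N_{3-j}$. Let $\Psi_j$ send it to the coefficient of the central indeterminate $\eta$ in
\[\rho_6^{\eta c'}(x+\eta x',\,y+\eta y',\,z+\eta z').\]
This defines a linear map from corrections of level $j$ to $N_{6-j}$.

\begin{lemma}\label{triangular}
Each $\Psi_j$ is bijective.
\end{lemma}

\begin{proof}
Rewriting a word of weight at most $5$ in terms of standard words does not increase the number of letters $x$. The table lists a basis of the corrections of all levels. It gives each image modulo standard words with fewer letters $x$ than the one shown.
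\[
\begin{array}{l|l}
\text{correction}&\text{image}\\ \hline
p_n=1\quad(0\le n\le5)&-q^nx^n\\
u_1=1;\quad u_2=1;\quad r=1&-y;\quad -y^2;\quad -z\\
x'=1&yz\\
y'=x^k\quad(k=0,1)&q^{k+1}zx^{k+1}\\
z'=x^k\quad(k=0,1,2)&yx^{k+1}\\
z'=y&q^{-1}y^2x
\end{array}
\]
Each of the sixteen standard words of weight at most $5$ appears exactly once. So every $\Psi_j$ has a triangular matrix with units on the diagonal.
\end{proof}

\begin{theorem}\label{classify}
Let $K$ be any commutative ring, let $q\in K^\times$, and let $A$ be a filtered deformation of $N$. There is a unique pair consisting of $c\in K^9$ and a lifting $a$ such that $\rho_i^c(a)=0$ for $i=3,4,5,6$. It gives an isomorphism of filtered deformations $T^c/gT^c\simeq A$. Thus the isomorphism classes of filtered deformations of $N$ are in bijection with $K^9$.
\end{theorem}

\begin{proof}
We follow the usual procedure of normalizing one level at a time; compare \cite[\S2]{Rai}. Homogeneity has the following consequence.
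\begin{itemize}
\item[$(*)$] Suppose that $c$ and $\tilde c$ agree in weights less than $j$, and that $a,\tilde a$ are liftings with $\tilde a_k-a_k\in A_{k-j}$ for $k=1,2,3$. Then $\rho_i^{\tilde c}(\tilde a)-\rho_i^c(a)\in A_{i-j}$. For $i=6$, its class in $N_{6-j}$ is the image under $\Psi_j$ of the level $j$ part of $(\tilde c-c,\tilde a-a)$.
\end{itemize}

Call $(c,a)$ \emph{$j$-accurate} if $\rho_i^c(a)\in A_{i-j}$ for $i=3,4,5,6$. Every pair is $1$-accurate. Let $(c,a)$ be $j$-accurate, with $j\le6$, and let $\delta_i\in N_{i-j}$ be the class of $\rho_i^c(a)$. By $(*)$ and Lemma~\ref{triangular}, we can apply a correction of level $j$ so that the pair remains $j$-accurate and $\delta_6=0$.

Now consider the element
\[[y,\rho_6^c]-y\rho_3^cz+(yx-z)\rho_5^c-q\rho_5^cz\]
of the free algebra. It has weight at most $7$, by \eqref{syzy}, and it vanishes in $T^c$, by Proposition~\ref{central}. By Proposition~\ref{pbw}(i), it is a combination of products $u\rho_i^cv$ with $i\le5$, each of weight at most $7$. Its value at $a$ therefore lies in $A_{7-j}$. So does $[a_2,\rho_6^c(a)]$, because $\delta_6=0$. Taking classes in $N_{8-j}$ gives the first equation of Lemma~\ref{rigid}. The same argument with \eqref{syzz}, in $N_{9-j}$, gives the second. Hence all the $\delta_i$ vanish and $(c,a)$ is $(j+1)$-accurate.

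After six steps we have $\rho_i^c(a)=0$ for all $i$. The resulting homomorphism $T^c/gT^c\to A$ is filtered and, by Lemma~\ref{exist}, induces the identity on $N$. It is therefore an isomorphism.

Finally, suppose that two solutions differ, and let $j$ be the first level at which they do so. By $(*)$, the kernel of $\Psi_j$ is non-zero, contrary to Lemma~\ref{triangular}. The last assertion now follows from Lemma~\ref{exist}.
\end{proof}

\begin{rmk}\label{gdaha}
Over $\C$, consider the twisted homogeneous coordinate ring of a nodal cubic, for a line bundle of degree one and a translation. Pulling back to the normalization embeds it in a quantum plane. In each degree $n\geq1$ it is the hyperplane on which the coefficients of $X^n$ and $Y^n$ have a fixed non-zero ratio. After rescaling $Y$ it contains $X+Y$, so all these ratios are $1$ and the ring is $N$.

By \cite[Theorem 6.5]{EOR}, the spherical subalgebras of the generalized double affine Hecke algebras of types $E_6$, $E_7$ and $E_8$ have filtrations with graded algebras of this kind. Theorem~\ref{classify} therefore presents each of them as $T^c/gT^c$, for suitable $q$ and $c$. We make no other use of this result from \cite{EOR}.
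\end{rmk}

\section{Invariants for the localized enveloping algebra}\label{env}

Let $V$ be the $\F$-algebra generated by $X^{\pm1}$ and $Y$ with $XY-YX=X$. Here no new fixed rings arise, apart from twisted forms of the one in \cite{JS}.

\begin{prop}
Let $G$ be a finite group of automorphisms of $V$ whose order is invertible in $\F$. Then $V^G\simeq T/gT$, where $T$ has a PBW basis in generators $x_1,x_2,x_3$ and $g$ is central. One of the following holds.

(i) The relations are $[x_1,x_2]=0$, $[x_1,x_3]=x_1$, $[x_2,x_3]=-x_2$, and $g=x_1x_2-1$.

(ii) For some $\lambda\in\F^\times$, the relations are
\[[x_1,x_3]=-x_3-2x_2,\quad [x_2,x_3]=4\lambda-x_3^2,\quad [x_1,x_2]=-2x_3x_1+3x_2+2x_3,\]
and $g=(4\lambda-x_3^2)x_1+x_2^2+3x_3x_2+x_3^2+4\lambda$.
\end{prop}

\begin{proof}
The units of $V$ are the non-zero scalar multiples of powers of $X$. So each $\sigma\in G$ sends $X$ to a multiple of $X^{e(\sigma)}$, where $e(\sigma)=\pm1$. As $\sigma(Y)$ generates $V$ over $\F[X^{\pm1}]$, it has degree one in $Y$. The defining relation then forces $\sigma(Y)\in e(\sigma)Y+\F[X^{\pm1}]$. After replacing $Y$ by $|G|^{-1}\sum e(\sigma)\sigma(Y)$, we may assume that $\sigma(Y)=e(\sigma)Y$ for all $\sigma$.

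The kernel of $e$ is cyclic, say of order $n$. Its fixed ring is generated by $X^{\pm n}$ and $Y/n$, and is isomorphic to $V$. If $e$ is trivial then (i) holds, with $T$ the enveloping algebra of a three-dimensional Lie algebra. Otherwise $2$ is invertible and $V^G\simeq V^\theta$, where $\theta(X)=\lambda X^{-1}$ and $\theta(Y)=-Y$. Take
\[x_1=Y^2,\qquad x_2=Y(X-\lambda X^{-1}),\qquad x_3=X+\lambda X^{-1}.\]
For $\lambda=1$, the assertions in case (ii) are \cite[Proposition 5.3]{JS}. In general they follow over $\F(\sqrt\lambda)$ by rescaling $X$, and they descend to $\F$.
\end{proof}

\section{Invariants for the quantum torus}\label{torus}

\begin{lemma}\label{graded}
If $\sigma$ is standard of order $3$, $4$ or $6$, then $W_q^\sigma$ is a filtered deformation of $N$ with lifting $(\vartheta_{10},\vartheta_{11},\vartheta_{21})$.
\end{lemma}

\begin{proof}
The convex hull $\Pi$ of the orbit of $(1,0)$ is an $\ell$-gon, with an edge joining $(1,0)$ to $(0,1)$. Let $\nu(v)$ be the least $n\ge0$ with $v\in n\Pi$. The function $\nu$ is invariant and subadditive. Also $i+j\le\nu(i,j)$, with equality exactly when $i,j\ge0$.

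Let $A_n$ consist of the invariants whose exponents all lie in $n\Pi$. It has a basis consisting of $1$ and the $\vartheta_{ij}$ with $i\ge1$, $j\ge0$ and $i+j\le n$. For $w\in A_n$, let $\phi_n(w)$ be the sum of the terms of $w$ whose exponent has $i+j=n$. Then $\phi_n(w)\in P$, and $\phi_{n+n'}(ww')=\phi_n(w)\phi_{n'}(w')$ for $w'\in A_{n'}$. If $i+j=n$ then $\phi_n(\vartheta_{ij})$ is $Y^jX^i$ when $j\ge1$, and is $X^n+Y^n$ when $j=0$. So the maps $\phi_n$ induce an isomorphism $\gr W_q^\sigma\simeq N$.
\end{proof}

\begin{prop}\label{cyclic}
Let $K$ be any commutative ring and let $\sigma$ be a standard automorphism of $W_q$ of order $\ell$. Then $W_q^\sigma\simeq T/gT$, where $T$ has the relations \eqref{rels} and $g$ is central, as follows.

(i) If $\ell=1$ then $F_1=F_2=F_3=0$ and $g=yxz-1$.

(ii) If $\ell=2$ then $T$ and $g$ are as in Definition~\ref{family}, with
\[U_1=\mu q^{-1}x^2-2\lambda\mu(q+q^{-1}),\qquad U_2=\lambda q^{-1}y^2,\qquad U_3=z^2.\]

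(iii) If $\ell=3,4,6$ then $T$ and $g$ are as in Definition~\ref{family}, with $\eps=q^{-1}$. The polynomial $U_1$ has degree $d=3,4,5$ respectively and leading coefficient $\lambda q^{1-d}$. A parameter of weight $j$ is zero unless $6-d$ divides $j$, in which case it is $\lambda^{j/(6-d)}$ times a universal element of $\Z[q^{\pm1}]$.
\end{prop}

\begin{proof}
In (i) and (ii) the leading form of $g$, for the filtration of Proposition~\ref{pbw}(ii), is $yxz$. So $T/gT$ is spanned by the words $y^iz^jx^k$ with $ijk=0$.

(i) Clearly $g$ is central. The elements $x=X$, $y=Y^{-1}$ and $z=X^{-1}Y$ satisfy the relations and $g=0$. The spanning words map to monomials, one for each exponent.

(ii) Take $x=X+\lambda X^{-1}$, $y=Y+\mu Y^{-1}$ and $z=YX+\lambda\mu Y^{-1}X^{-1}$. Multiplying out gives \eqref{rels} and
\[yxz-z^2=q\mu(x^2-2\lambda)+q^{-1}\lambda(y^2-2\mu),\]
which says that $g=0$. Give an exponent $(s,t)$ the norm $\max(|s|,|t|,|s-t|)$. The image of a spanning word $y^iz^jx^k\neq1$ is a unit times an orbit sum of norm $i+j+k$, plus terms of smaller norm. The orbit is $\pm(j+k,i+j)$ if $ik=0$, and is $\pm(k,-i)$ if $j=0$. Each non-zero orbit arises from exactly one word, so the spanning words map to a basis.

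(iii) Both sides commute with change of base ring, so we may take $K=\Z[q^{\pm1},\lambda^{\pm1}]$. Lemma~\ref{graded} and Theorem~\ref{classify} give the isomorphism, and it remains to examine the parameters.

Grade $W_q$ by $\deg X=\deg Y=1$, $\deg q=0$ and $\deg\lambda=6-d$. Then $\sigma$ preserves degree. Run the proof of Theorem~\ref{classify} from $c=0$ and $a=(\vartheta_{10},\vartheta_{11},\vartheta_{21})$, lifting each standard word to the same word in $a$. The matrices of the $\Psi_j$ have entries in $\Z[q^{\pm1}]$. By induction, $a_k$ stays homogeneous of degree $k$, and the coefficients of the level $j$ correction have degree $j$. This proves the last assertion. It also shows that there are no corrections of level less than $6-d$. In particular $p_n=0$ for $n>d$, and the final generators satisfy $y-\vartheta_{11}\in A_{d-4}$ and $z-\vartheta_{21}\in A_{d-3}$.

Compare coefficients of $X^{d-1}$ in $zy-qyz=hF_1$. On the right we get $(1-q^d)p_d$. On the left, the terms involving $y-\vartheta_{11}$ or $z-\vartheta_{21}$ lie in $A_{d-1}$ and have classes in $yP$, so they contribute nothing. Inspection of the orbits shows that $(2,1)+(d-3,-1)$ is the only expression for $(d-1,0)$ as an exponent of $\vartheta_{21}$ plus an exponent of $\vartheta_{11}$. The corresponding terms are $YX^2$ and $\sigma^{-1}(YX)=\lambda X^{d-3}Y^{-1}$. So the coefficient on the left is $\lambda(q^{1-d}-q)$, whence $p_d=\lambda q^{1-d}$.
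\end{proof}

\begin{theorem}\label{main}
Let $K$ be a commutative domain, let $q\in K^\times$, and let $G$ be a finite group of automorphisms of $W_q$. If $q^2=1$, assume that $G$ is special. Put $\ell=|\ov G|$ and $m=|G|/\ell$. Then
\[W_q^G\simeq T/gT,\]
where $T$ and $g$ are as in Proposition~\ref{cyclic}, with $q^m$ in place of $q$ throughout. The algebra $T$ is a domain with basis $\{y^iz^jx^k\}$, it is Noetherian if $K$ is, and $g$ is central in $T$.
\end{theorem}

\begin{proof}
Combine Lemma~\ref{reduce} with Propositions~\ref{cyclic} and~\ref{pbw}.
\end{proof}

\begin{cor}
Let $\F$ have characteristic zero and let $G$ be a finite group of Poisson automorphisms of $B=\F[X^{\pm1},Y^{\pm1}]$. Then the action of $G$ lifts to $W_Q$, and Figure~\ref{fig} holds for every $q\in\F^\times$, with $T_q=T/(Q-q)T$. Here $f=xyz-1$ if $\ell=1$. Otherwise $f=xyz-U_1-U_2-U_3$, evaluated at $Q=1$. The bracket induced on $T/(Q-1)T=\F[x,y,z]$ is
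\[\{y,x\}=m\frac{\partial f}{\partial z},\qquad \{x,z\}=m\frac{\partial f}{\partial y},\qquad \{z,y\}=m\frac{\partial f}{\partial x}.\]
\end{cor}

\begin{proof}
An automorphism of $B$ multiplies the bracket by its determinant on exponents, so $G$ is special. The kernel $H$ of $G\to\ov G$ acts on $W_Q$ by the same formulas as on $B$. If $\ell>1$, let $\sigma\in G$ generate $G/H$. Its formulas define an automorphism $\tilde\sigma$ of $W_Q$ that normalizes $H$. The automorphism $\tilde\sigma^\ell$ is given by a character $\Z^2\to\F[Q^{\pm1}]^\times$ that is invariant under $\ov\sigma$. As $\ov\sigma-1$ has finite cokernel, this character has finite order, so takes values in $\F$. It therefore equals its reduction $\sigma^\ell\in H$, and $\langle H,\tilde\sigma\rangle\simeq G$.

Apply Theorem~\ref{main} with $K=\F[Q^{\pm1}]$. Averaging over $G$ shows that taking invariants commutes with specializing $Q$. At $Q=1$ we have $h=0$, so $g$ becomes $f$ and the $F_i$ become the derivatives of the $U_i$. Finally, $[y,x]=(Q^m-1)(xy-F_3)$. Dividing by $Q-1$ and setting $Q=1$ gives the first bracket, and the other two are obtained in the same way.
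\end{proof}

\begin{examples}
The parameters in Proposition~\ref{cyclic}(iii) can be computed using \eqref{product}. The three commutation relations yield all of them except $p_0$, which comes from the coefficient of $1$ in $g=0$. Put $t=q+q^{-1}$. Parameters that are not listed are zero.

(i) For $\ell=3$ we have $x=\vartheta_{10}$, $y=\vartheta_{11}$, $z=\vartheta_{21}+\lambda(1+q^{-1})(t+1)$, and
\[p_3=\lambda q^{-2},\qquad r=\lambda(1-3t-t^2),\qquad p_0=\lambda^2(t^3+7t^2-4t-1).\]
At $q=\lambda=1$ the surface is $xyz=x^3+y^3+z^2-9z+27$.

(ii) For $\ell=4$ we have
\[x=\vartheta_{10},\quad y=\vartheta_{11}+\lambda(1+q^{-1})t(t+1),\quad z=\vartheta_{21}+\lambda q^{-1}(t^2+t+1)\vartheta_{10},\]
and
\begin{align*}
p_4&=\lambda q^{-3},\\
u_2&=-\lambda q^{-1}(2t^3+3t^2+t-2),\\
p_2&=\lambda^2q^{-2}(t^4+2t^3+2t^2-5t+2),\\
u_1&=\lambda^2q^{-1}\bigl(t(t+1)(t+2)(t^3+t^2-2)+4t^2\bigr),\\
p_0&=-\lambda^3q^{-1}t(t^6+4t^5+11t^4+14t^3-10t^2-40t+24).
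\end{align*}
At $q=\lambda=1$ the surface is $xyz=x^4+32x^2+y^3-28y^2+256y+z^2-768$.

For $\ell=6$ we have $p_5=\lambda q^{-4}$. The other eight parameters are determined by the six steps in the proof of Theorem~\ref{classify}. We have not tabulated them.
\end{examples}

\begin{rmk}\label{sharp}
The hypothesis on $G$ in Theorem~\ref{main} cannot be dropped, either for $q=1$ or for $q=-1$. Let $K=\C$ and let $G$ be generated by
\[(X,Y)\mapsto(iX,Y^{-1})\qquad\text{and}\qquad (X,Y)\mapsto(X^{-1},iY).\]
The squares of these maps generate a normal subgroup of order $4$. Its fixed ring is the commutative ring $\C[a^{\pm1},b^{\pm1}]$, where $a=X^2$ and $b=Y^2$. The factor group has order $4$, and its non-trivial elements send $(a,b)$ to
\[(-a,b^{-1}),\qquad (a^{-1},-b),\qquad (-a^{-1},-b^{-1}).\]
It acts freely on the torus outside a finite set.

If $W_q^G$ were generated by three elements, it would be the coordinate ring of a hypersurface in $\C^3$, whose smooth locus carries a nowhere vanishing $2$-form. This would pull back to an invariant $2$-form on the torus with no zeros or poles outside a finite set. Such a form is a non-zero multiple of $a^jb^k\,da\wedge db/ab$. Invariance under the third map forces $j=k=0$, and then the first map changes its sign. Hence $W_q^G$ cannot be generated by three elements.
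\end{rmk}

\end{document}
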